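\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\e}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Fourier dimension of graphs of additive processes]{The exact Fourier dimension of graphs of continuous additive processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A continuous additive process has the form $X_t=f(t)+B_{V(t)}$, with $B$ a Brownian motion, $f$ continuous, and $V$ continuous and non-decreasing. We determine the almost sure Fourier dimension of its graph with no further assumption on $f$ or $V$. For a centered process it is the supremum of $\min\{\dim_F\mu,\,2\dim_2V_*\mu\}$ over all probability measures $\mu$ on the time interval, where $\dim_2$ is the correlation dimension. When $V^{-1}$ is $\gamma$-H\"older, this replaces the lower bound $2\gamma/(2+\gamma)$ of Dysthe and Lai by the optimal bound $\min\{1,2\gamma\}$. We answer their two questions: the dimension is $1$ for bi-Lipschitz $V$, and for some strictly increasing $V$ the graph carries no Rajchman measure.

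\medskip
We also treat fractional Brownian motion $B^H$. For all $H$, $f$ and $V$, almost every path of $B^H$ maximizes the Fourier dimension of the graph of $f+b\circ V$ among all functions $b$ that are H\"older of every order below $H$.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\in[0,1]}$ be a continuous additive process, that is, a real process with $X_0=0$, independent increments and continuous paths. This paper concerns the Fourier decay of measures on its graph
$$
\G(X)=\{(t,X_t):t\in[0,1]\}.
$$
We write $\widehat\mu(\xi)=\int e^{i\xi\cdot x}\,d\mu(x)$. The {\it Fourier dimension} of a probability measure $\mu$ on $\R^d$ is
$$
\dim_F\mu=\sup\{s\in[0,d]:|\widehat\mu(\xi)|\lesssim|\xi|^{-s/2}\}.
$$
For a compact set $E$, $\dim_FE$ is the supremum of $\dim_F\mu$ over the probability measures on $E$. A probability measure whose Fourier transform vanishes at infinity is a {\it Rajchman measure}.

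\medskip

Kahane \cite{K} showed that the Fourier and Hausdorff dimensions of fractional Brownian images agree. Graphs behave differently. Fraser, Orponen and Sahlsten \cite{FOS} proved that
\begin{equation}\label{eq:FOS}
\dim_F\G(g)\le1\qquad\text{for every continuous }g:[0,1]\to\R,
\end{equation}
and conjectured equality for fractional Brownian motion $B^H$. This was proved for $H=1/2$ by Fraser and Sahlsten \cite{FS}, using It\^o calculus. The cases $H>1/2$ and $H<1/2$ were settled by Lai and Lee \cite{LL} and by Lee and Tindel \cite{LT}, using a combinatorial integration by parts.

\medskip

All of these processes have stationary increments. Dysthe and Lai \cite{DL} studied centered continuous additive processes, which have the form $X_t=B_{V(t)}$. They proved \cite[Theorems 1.3 and 5.1]{DL} that if $V$ is strictly increasing and $V^{-1}$ is $\gamma$-H\"older on an interval, then almost surely
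\begin{equation}\label{eq:DL}
\dim_F\G(X)\ge\frac{2\gamma}{2+\gamma}.
\end{equation}
For bi-Lipschitz $V$ this gives $2/3$. They also showed that the dimension is zero when $V$ is the Cantor function. They asked whether the graph carries a Rajchman measure whenever $V$ is strictly increasing, and what the exact dimension is for bi-Lipschitz $V$ \cite[Section 10, Qu 1 and Qu 2]{DL}. We know of no later improvement of \eqref{eq:DL}.

\subsection{Main results}
Throughout, $0<H<1$ and
\begin{equation}\label{eq:X}
X_t=f(t)+B^H_{V(t)},\qquad t\in[0,1],
\end{equation}
where $f$ and $V$ are deterministic and continuous, $V$ is non-decreasing and $V(0)=0$. Every continuous additive process has the law of such a process with $H=1/2$; see \cite[Section 1.4]{Ito} and \cite[Sections 2 and 10]{DL}.

Let $\cP$ be the set of Borel probability measures on $[0,1]$. For a measure $\mu$ on $[0,1]$, let $\mu_g$ be its image under $t\mapsto(t,g(t))$. Every probability measure on $\G(g)$ is of this form. For $\mu\in\cP$, the second moment $\E|\widehat{\mu_X}(\xi)|^2$ is the deterministic integral
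$$
\mathcal E_\mu(\xi)=\iint e^{i\xi_1(t-u)+i\xi_2(f(t)-f(u))}\,e^{-\frac12\xi_2^2|V(t)-V(u)|^{2H}}\,d\mu(t)\,d\mu(u).
$$
We define
$$
s_X=\sup\{s\in[0,1]:\mathcal E_\mu(\xi)\lesssim|\xi|^{-s}\text{ for some }\mu\in\cP\}.
$$

\begin{theorem}\label{thm:additive}
Let $X$ be any continuous additive process, or more generally any process \eqref{eq:X} with $H\ge1/2$. Then almost surely
$$
\dim_F\G(X)=s_X.
$$
\end{theorem}

Thus nothing is gained by letting the measure on the time axis depend on the path. For centered processes the two coordinate directions can be separated, and there is no restriction on $H$. The {\it correlation dimension} of a probability measure $\nu$ on $\R$ is
$$
\dim_2\nu=\sup\big\{d\ge0:(\nu\times\nu)\{|x-y|\le r\}\lesssim r^d\text{ for }r>0\big\}.
$$
We write $V_*\mu$ for the image of $\mu$ under $V$.

\begin{theorem}\label{thm:centered}
Let $0<H<1$ and $X_t=B^H_{V(t)}$. Then almost surely
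$$
\dim_F\G(X)=\sup_{\mu\in\cP}\,\min\Big\{\dim_F\mu,\ \frac{\dim_2V_*\mu}{H}\Big\}.
$$
\end{theorem}

\begin{corollary}\label{cor}
Let $X_t=B^H_{V(t)}$ and $\gamma>0$. The following hold almost surely.
\begin{enumerate}
\item If the restriction of $V$ to some interval is strictly increasing and has a $\gamma$-H\"older inverse, then $\dim_F\G(X)\ge\min\{1,\gamma/H\}$. In particular, $\dim_F\G(X)=1$ if $V$ is bi-Lipschitz on some interval.
\item Let $K\neq\emptyset$ be the support of the measure $dV$. If $dV([x-r,x+r])\gtrsim r^{1/\gamma}$ for $x\in K$ and $0<r\le1$, then
$$
\min\{1,\gamma/H\}\,\dim_FK\le\dim_F\G(X)\le\dim_FK.
$$
\end{enumerate}
\end{corollary}

For $H=1/2$, part (1) improves \eqref{eq:DL} to $\min\{1,2\gamma\}$ and answers Qu 2 of \cite{DL}. Part (2) gives $\dim_F\G(X)=\dim_FK$ whenever $dV$ is Ahlfors regular, which covers the Cantor function. The next theorem shows that part (1) is optimal, and gives a negative answer to Qu 1.

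\begin{theorem}\label{thm:examples}
Let $X_t=B^H_{V(t)}$.
\begin{enumerate}
\item For every $\gamma\in(0,1]$ there is a strictly increasing Lipschitz $V$, with $\gamma$-H\"older inverse, such that $\dim_F\G(X)=\min\{1,\gamma/H\}$ almost surely.
\item There is a strictly increasing Lipschitz $V$ such that $\dim_F\G(X)=0$ almost surely.
\item There is a strictly increasing $V$ such that almost surely $\G(X)$ carries no Rajchman measure.
\end{enumerate}
\end{theorem}

\subsection{An extremal result}
The remaining case is $H<1/2$ with a drift. The formula of Theorem \ref{thm:additive} fails for every such $H$ (Example \ref{ex:drift}), because measures adapted to the path can do strictly better than deterministic ones. Nevertheless, a different formula holds in the whole range. Let $C^h$ be the space of real $h$-H\"older functions on $[0,V(1)]$, and let $C^{H-}=\bigcap_{0<h<H}C^h$. Almost every path of $B^H$ lies in $C^{H-}$.

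\begin{theorem}\label{thm:extremal}
For every process \eqref{eq:X}, with any $0<H<1$, almost surely
$$
\dim_F\G(X)=\max_{b\in C^{H-}}\dim_F\G(f+b\circ V)=\inf_{0<h<H}\ \sup_{b\in C^h}\dim_F\G(f+b\circ V).
$$
\end{theorem}

In particular, the dimension is almost surely constant and is at least $\dim_F\G(f)$. If $V(t)=t$ and $f\in C^{H-}$, we may take $b(t)=t^2-f(t)$. A parabolic arc has Fourier dimension $1$, so
\begin{equation}\label{eq:drift}
\dim_F\G(f+B^H)=1\quad\text{almost surely, for each }f\in C^{H-}.
\end{equation}
The case $f=0$ is the result of \cite{FS,LL,LT} recalled above. The Hausdorff dimension of $\G(f+B^H)$ was found by Peres and Sousi \cite{PS}. We do not consider Hausdorff dimension here.

\medskip

Our proofs use neither stochastic calculus nor expansions of high moments. We split $B^H$ into independent smooth layers of finite range and reveal them from coarse to fine. Each martingale difference then splits into conditionally independent local pieces. This scheme is familiar from multiplicative chaos; see Lin, Qiu and Tan \cite{LQT}. Here it bounds the Fourier transform by a localized $2$-variation of a deterministic measure. Variation norms are unaffected by monotone changes of time, which is why $V$ needs no regularity.

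\medskip

\noindent{\bf Organization.} Section \ref{sec:prelim} collects facts about Fourier decay and variation norms, and Section \ref{sec:prelude} proves the main moment estimate. Theorems \ref{thm:additive} and \ref{thm:centered} are proved in Section \ref{sec:fourier}, and Theorem \ref{thm:extremal} in Section \ref{sec:extremal}. Section \ref{sec:examples} contains the examples and the proofs of Corollary \ref{cor} and Theorem \ref{thm:examples}. Section \ref{sec:remarks} lists some open questions.

\medskip

\noindent{\bf Notation.} We put $\jp\xi=1+|\xi|$. The length of an interval $I$ is $|I|$, and $\|\cdot\|_p$, $p<\infty$, is the norm of a random variable in $L^p$. The family $\D_n$ is the partition of $[0,1]$ into dyadic intervals of length $2^{-n}$. Constants implied by $\lesssim$ never depend on frequencies, scales, intervals, or the complex measure called $m$. They may depend on the exponents and other fixed data, and in almost sure statements on the path. By self-similarity of $B^H$ and a vertical dilation, we may and do assume that $V(1)\le1$. H\"older functions on $[0,V(1)]$ are extended to $[0,1]$ by a constant.

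\section{Preliminaries}\label{sec:prelim}

\subsection{Fourier decay}
The first lemma is Kahane's moment method \cite{K}; compare \cite[Lemma 6]{E} and \cite[Lemma 8.1]{F}.

\begin{lemma}\label{lem:kahane}
Let $0<s\le1$ and let $\nu$ be a random finite measure on $\R^2$ with compact support. Suppose that $\|\widehat\nu(\xi)\|_p\le C_p\jp\xi^{-s/2}$ for all $\xi$ and all $p\ge2$. Then almost surely $|\widehat\nu(\xi)|\lesssim\jp\xi^{\e-s/2}$ for every $\e>0$.
\end{lemma}

\begin{proof}
Fix $\e\in(0,1)$ and let $p=5/\e$. The annulus $2^{n-1}\le|\xi|\le2^{n+2}$ contains $O(2^{4n})$ points of $2^{-n}\Z^2$. At each of them, $|\widehat\nu(\xi)|>2^{n(\e-s/2)}$ has probability $O(2^{-5n})$. By the Borel--Cantelli lemma, almost surely none of these events occurs for large $n$. Since $\widehat\nu$ is Lipschitz, the bound extends to all $\xi$.
\end{proof}

\begin{lemma}\label{lem:corr}
Let $0<s<1$ and let $\nu$ be a probability measure on $\R$ with $|\widehat\nu(z)|^2\lesssim\jp z^{-s}$. Then $(\nu\times\nu)\{|x-y|\le r\}\lesssim r^s$. In particular, $\nu$ has no atoms.
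\end{lemma}

\begin{proof}
The left side is at most
$$
e^{1/2}\iint e^{-(x-y)^2/(2r^2)}\,d\nu(x)\,d\nu(y)=Cr\int|\widehat\nu(z)|^2e^{-r^2z^2/2}\,dz\lesssim r^s.
$$
\end{proof}

\subsection{Variation of a measure}
From now on $m$ denotes a complex Borel measure on $[0,1]$ without atoms. For $p\ge1$, its {\it $p$-variation} is
$$
[m]_p=\sup\Big(\sum_j|m(I_j)|^p\Big)^{1/p},
$$
where the supremum is over finite families of disjoint intervals $I_j\subset[0,1]$. We define $W(m,\ell)$ in the same way as $[m]_2$, but allow only intervals with $|V(I_j)|\le\ell$. For all $\ell,\ell'>0$,
\begin{equation}\label{eq:W}
W(m,\ell)\le[m]_2,\qquad W(m,\ell')\le(1+\ell'/\ell)^{1/2}\,W(m,\ell).
\end{equation}
For the second inequality, cut each interval into at most $\lceil\ell'/\ell\rceil$ pieces and use the Cauchy--Schwarz inequality.

For an absolutely continuous function $G$ on $[0,1]$ and an interval $Q\subset[0,1]$, put
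$$
N_Q(G)=\sup_Q|G|+\int_Q|G'|.
$$
If $I$ is an interval with $V(I)\subset Q$, then
\begin{equation}\label{eq:parts}
\Big|\int_IG(V(t))\,dm(t)\Big|\le N_Q(G)\,\sup\{|m(I')|:I'\subset I\text{ an interval}\}.
\end{equation}
Indeed, let $x_0$ be the left endpoint of $Q$. By Fubini's theorem the integral equals $G(x_0)m(I)+\int_QG'(x)\,m(I\cap\{V>x\})\,dx$, and $I\cap\{V>x\}$ is an interval.

The next lemma is a form of the classical fact that functions of Sobolev regularity greater than $1/2$ have finite $2$-variation.

\begin{lemma}\label{lem:sobolev}
For $0<\e<1$,
$$
[m]_2^2\le C_\e\int_\R|\widehat m(\eta)|^2\jp\eta^{\e-1}\,d\eta.
$$
\end{lemma}

\begin{proof}
Let $\phi=\sum_jc_j\mathbf 1_{I_j}$, where the intervals $I_j\subset[0,1]$ are disjoint and $\sum|c_j|^2=1$. Then $\int|\phi|^2\le1$. For given $x$ and $y$, at most two of the intervals contain $x$ or $x+y$, so
$$
|\phi(x+y)-\phi(x)|^2\le2\sum_j|c_j|^2\,|\mathbf 1_{I_j}(x+y)-\mathbf 1_{I_j}(x)|.
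$$
Hence $\int|\phi(x+y)-\phi(x)|^2dx\le4\min\{1,|y|\}$. By Plancherel's theorem,
$$
\int|\widehat\phi(\eta)|^2\jp\eta^{1-\e}\,d\eta\lesssim1+\iint\frac{|\phi(x+y)-\phi(x)|^2}{|y|^{2-\e}}\,dx\,dy\lesssim1.
$$
The mollifications of $\phi$ converge boundedly to $\phi$ outside a finite set, and $m$ has no atoms. Parseval's formula therefore gives $|\int\phi\,dm|\le\int|\widehat\phi(-\eta)\widehat m(\eta)|\,d\eta$. Now apply the Cauchy--Schwarz inequality and take the supremum over $\phi$.
\end{proof}

We shall combine this with the estimate
\begin{equation}\label{eq:conv}
\int_\R\jp{(\xi_1+\eta,\xi_2)}^{-s}\jp\eta^{\e-1}\,d\eta\lesssim\jp\xi^{\e-s},\qquad0<\e<s<1.
\end{equation}
To check it, put $R=\jp\xi$. On $|\eta|\le R/2$ the first factor is $O(R^{-s})$ and the second has integral $O(R^\e)$. On $R/2<|\eta|\le2R$ the second is $O(R^{\e-1})$ and the first has integral $O(R^{1-s})$. On $|\eta|>2R$ the integrand is $O(|\eta|^{\e-1-s})$.

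Given $\mu\in\cP$ and a continuous function $g$, define
$$
dm^g_\xi(t)=e^{i(\xi_1t+\xi_2g(t))}\,d\mu(t).
$$

\begin{lemma}\label{lem:decayvar}
Let $0<\e<s<1$ and $\mu\in\cP$.
\begin{enumerate}
\item If $|\widehat{\mu_g}(\xi)|^2\lesssim\jp\xi^{-s}$, then $\mu$ has no atoms and $[m^g_\xi]_2^2\lesssim\jp\xi^{\e-s}$.
\item If $\mathcal E_\mu(\xi)\lesssim\jp\xi^{-s}$, then $\mu$ has no atoms and $\E\big([m^X_\xi]_2^2\big)\lesssim\jp\xi^{\e-s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Taking $\xi_2=0$ and using Lemma \ref{lem:corr}, we see that $\mu$ has no atoms. The Fourier transform of $m^g_\xi$ at $\eta$ is $\widehat{\mu_g}(\xi_1+\eta,\xi_2)$. Both bounds now follow from Lemma \ref{lem:sobolev} and \eqref{eq:conv}.
\end{proof}

\section{Prelude: a moment estimate}\label{sec:prelude}

\subsection{Layers of fractional Brownian motion}
We use a standard decomposition by scales. Fix a real, even, positive definite function $\psi\in C_c^\infty(-1,1)$ with
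$$
2\int_0^\infty r^{2H-1}\big(\psi(0)-\psi(1/r)\big)\,dr=1.
$$
This normalization is possible because $0\le\psi(0)-\psi(x)\lesssim\min\{1,x^2\}$ and $0<H<1$. Let $Y_k$, $k\in\Z$, be independent centered stationary Gaussian processes on $\R$ with
$$
\E[Y_k(x)Y_k(y)]=\int_{2^{-k-1}}^{2^{-k}}r^{2H-1}\psi\Big(\frac{x-y}r\Big)\,dr.
$$
They have smooth paths, and $\sum_k\E|Y_k(x)-Y_k(y)|^2=|x-y|^{2H}$. The restrictions of $Y_k$ to sets at mutual distance at least $2^{-k}$ are independent. Since $Y_k$ has the law of $2^{-kH}Y_0(2^k\,\cdot)$, for every $p<\infty$ and every interval $Q$ with $|Q|\le2^{-k}$ we have
\begin{equation}\label{eq:Y}
\big\|\sup_Q|Y_k|\big\|_p\lesssim2^{-kH},\qquad\big\|\sup_Q|Y_k'|\big\|_p\lesssim2^{k(1-H)}.
\end{equation}
Summing $p$-th powers over $Q\in\D_k$ gives
\begin{equation}\label{eq:Yglobal}
\big\|\sup_{[0,1]}|Y_k|\big\|_p\lesssim2^{k/p-kH},\qquad k\ge1.
\end{equation}
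On $[0,1]$ define
$$
Z_0=\sum_{k\le0}\big(Y_k-Y_k(0)\big),\qquad Z_n=Z_0+\sum_{k=1}^nY_k,\qquad Z=\lim_{n\to\infty}Z_n.
$$
Almost surely the first series converges in $C^1$, by \eqref{eq:Y}, and the limit is uniform, by \eqref{eq:Yglobal}. Moreover,
\begin{equation}\label{eq:Z}
\big\|\sup_Q|Z_j'|\big\|_p\lesssim2^{n(1-H)}\qquad(0\le j\le n,\ Q\in\D_n).
\end{equation}

The process $Z-Z(0)$ is a fractional Brownian motion, and we take $B^H=Z-Z(0)$. This choice is harmless because $g\mapsto\dim_F\G(g)$ is a Borel function on $C[0,1]$. Indeed, for fixed $C$ and $s$, weak compactness of $\cP$ shows that the set of $g$ admitting some $\mu\in\cP$ with $|\widehat{\mu_g}(\xi)|\le C\jp\xi^{-s/2}$ for all $\xi$ is closed.

Let $\F_n$ be generated by the $Y_k$ with $k\le n$. The variance $\sigma_n^2=\E Y_n(x)^2$ is a positive constant times $2^{-2nH}$. Thus $\sum_{k>n}\sigma_k^2=v\,2^{-2nH}$ for a constant $v>0$.

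\begin{lemma}\label{lem:local}
Let $n\ge1$, $p\ge2$, and let $m$ be deterministic. Let $\Delta$ be a random absolutely continuous function on $[0,1]$ with $\sup|\Delta|\in L^p$. Suppose that, for each $x$, the variable $\Delta(x)$ is measurable with respect to $\F_{n-1}\vee\sigma(Y_n(x))$ and $\E[\Delta(x)\mid\F_{n-1}]=0$. Put $D_Q=\int_{V^{-1}(Q)}\Delta\circ V\,dm$. Then
$$
\Big\|\int\Delta\circ V\,dm\Big\|_p\le C_p\Big(\sum_{Q\in\D_n}\|D_Q\|_p^2\Big)^{1/2}\le C_p\,W(m,2^{-n})\max_{Q\in\D_n}\|N_Q(\Delta)\|_p.
$$
\end{lemma}

\begin{proof}
Split $\D_n$ into two families by taking alternate intervals. Conditionally on $\F_{n-1}$, the $D_Q$ in either family are independent and centered. The Marcinkiewicz--Zygmund inequality, applied conditionally, gives
$$
\E\Big|\sum D_Q\Big|^p\lesssim\E\Big(\sum|D_Q|^2\Big)^{p/2}
$$
for each family. The triangle inequality in $L^{p/2}$ yields the first bound. The second follows from \eqref{eq:parts}, since the sets $V^{-1}(Q)$ are disjoint intervals.
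\end{proof}

\subsection{The main estimate}
For a vertical frequency $z\in\R$, put
$$
\ell_z=\jp z^{-1/H},\qquad a_n=|z|\,2^{-nH}.
$$
For $n\ge0$ we have $2^{-n}/\ell_z\le(1+a_n)^{1/H}$, so \eqref{eq:W} gives
\begin{equation}\label{eq:Wn}
W(m,2^{-n})\lesssim(1+a_n)^{1/(2H)}\,W(m,\ell_z).
\end{equation}

\begin{proposition}\label{prop:moment}
For every deterministic $m$, every $z\in\R$ and every $p\ge2$,
$$
\Big\|\int e^{izB^H_{V(t)}}\,dm(t)\Big\|_p\le C_{p,H}\,W(m,\ell_z).
$$
\end{proposition}

\begin{proof}
Replacing $B^H$ by $Z$ does not change the modulus of the integral. The functions $G_n=e^{-va_n^2/2}e^{izZ_n}$ converge uniformly to $e^{izZ}$. Their differences
$$
\Delta_n=G_n-G_{n-1}=e^{-va_n^2/2}\,e^{izZ_{n-1}}\big(e^{izY_n}-e^{-z^2\sigma_n^2/2}\big)
$$
satisfy the hypotheses of Lemma \ref{lem:local}. Also,
$$
|\Delta_n|\le e^{-va_n^2/2}|z|\,(|Y_n|+\sigma_n),\qquad|\Delta_n'|\le e^{-va_n^2/2}|z|\,(|Z_n'|+|Z_{n-1}'|).
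$$
By \eqref{eq:Y} and \eqref{eq:Z}, $\|N_Q(\Delta_n)\|_p\lesssim a_ne^{-va_n^2/2}$ for $Q\in\D_n$. Lemma \ref{lem:local} and \eqref{eq:Wn} give
$$
\Big\|\int\Delta_n\circ V\,dm\Big\|_p\lesssim a_n(1+a_n)^{1/(2H)}e^{-va_n^2/2}\,W(m,\ell_z).
$$
The coefficient on the right is $O(\min\{a_n,a_n^{-1}\})$. As $(a_n)$ is geometric with ratio $2^{-H}$, the sum of these coefficients is bounded uniformly in $z$. Finally, \eqref{eq:parts}, \eqref{eq:Z} and \eqref{eq:Wn} give
\begin{equation}\label{eq:G0}
\Big\|\int G_0\circ V\,dm\Big\|_p\lesssim\jp z\,e^{-vz^2/2}\,W(m,1)\lesssim W(m,\ell_z).
\end{equation}
Adding the estimates completes the proof.
\end{proof}

\section{Fourier dimension}\label{sec:fourier}

Let $w_X$ be the supremum of those $s\in[0,1]$ for which some $\mu\in\cP$ without atoms satisfies
$$
W(m^f_\xi,\ell_{\xi_2})^2\lesssim\jp\xi^{-s},\qquad\xi\in\R^2.
$$
This number is deterministic. Since $\widehat{\mu_X}(\xi)=\int e^{i\xi_2B^H_{V(t)}}dm^f_\xi(t)$, Proposition \ref{prop:moment} and Lemma \ref{lem:kahane} show that, for every $H$,
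\begin{equation}\label{eq:lower}
s_X\ge w_X\qquad\text{and}\qquad\dim_F\G(X)\ge w_X\ \text{ almost surely}.
\end{equation}

\subsection{Centered processes}

\begin{proof}[Proof of Theorem \ref{thm:centered}]
For the lower bound, let $\mu\in\cP$ and
$$
0<\e<s<\min\{\dim_F\mu,\ H^{-1}\dim_2V_*\mu\}.
$$
Then $s<1$ and $\mu$ has no atoms. As $f=0$, the measure $m=m^f_\xi$ is $e^{i\xi_1t}d\mu(t)$. In the horizontal direction, Lemma \ref{lem:sobolev} and \eqref{eq:conv} at the point $(\xi_1,0)$ give
$$
W(m,\ell_{\xi_2})^2\le[m]_2^2\lesssim\jp{\xi_1}^{\e-s}.
$$
In the vertical direction, $|m(I)|^2\le(\mu\times\mu)(I\times I)$ gives
$$
W(m,\ell_{\xi_2})^2\le(\mu\times\mu)\{|V(t)-V(u)|\le\ell_{\xi_2}\}\lesssim\ell_{\xi_2}^{Hs}=\jp{\xi_2}^{-s}.
$$
Hence $w_X\ge s-\e$, and the lower bound follows from \eqref{eq:lower}.

For the upper bound, fix a path of $B^H$ in $C^{H-}$ and let $0<s<\dim_F\G(X)$. Then $s<1$ by \eqref{eq:FOS}, and some $\mu\in\cP$ satisfies $|\widehat{\mu_X}(\xi)|^2\lesssim\jp\xi^{-s}$. Taking $\xi_2=0$ gives $\dim_F\mu\ge s$. Taking $\xi_1=0$ shows that Lemma \ref{lem:corr} applies to $X_*\mu$. So for every $h<H$,
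$$
(\mu\times\mu)\{|V(t)-V(u)|\le r\}\le(\mu\times\mu)\{|X_t-X_u|\le Cr^h\}\lesssim r^{hs}.
$$
Therefore $\dim_2V_*\mu\ge Hs$, and the supremum in the theorem is at least $s$.
\end{proof}

\subsection{Processes with drift}
For $H\ge1/2$ we show that the Brownian factor can be removed path by path. We use Young's inequality \cite{Y}. It states that if $p,q\ge1$ and $1/p+1/q>1$, and if $G$ is continuous on $I=[c,d]$ with finite $q$-variation $\operatorname{var}_q(G)=\sup(\sum|G(t_j)-G(t_{j-1})|^q)^{1/q}$, then
$$
\Big|\int_IG\,dm\Big|\le C_{p,q}\big(|G(c)|+\operatorname{var}_q(G)\big)\,[m|_I]_p.
$$

\begin{lemma}\label{lem:remove}
Let $H\ge1/2$, $0<\e<1$ and $h=H(1-\e/2)$. Suppose that $|b(x)-b(y)|\le M|x-y|^h$ and that $m$ has total variation at most $1$. Then for all $z\in\R$,
$$
W\big(e^{-izb\circ V}m,\ \ell_z\big)\le C_{\e,H}(1+M)\,\jp z^{\e/2}\,[m]_2^{1-\e}.
$$
\end{lemma}

\begin{proof}
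Let $1/p=(1+\e)/2$ and $1/q=h$. Since $H\ge1/2$, we have $1/p+1/q\ge1+\e/4$. Put $G=e^{-izb\circ V}$. On an interval $I$ with $|V(I)|\le\ell_z$, monotonicity of $V$ gives
$$
\operatorname{var}_q(G)\le M|z|\,\ell_z^h\le M\jp z^{\e/2}.
$$
Let $I_j$ be disjoint intervals of this kind. Since $p<2$ and $\sum_j[m|_{I_j}]_p^p\le[m]_p^p$, Young's inequality yields
$$
\Big(\sum_j\Big|\int_{I_j}G\,dm\Big|^2\Big)^{1/2}\le\Big(\sum_j\Big|\int_{I_j}G\,dm\Big|^p\Big)^{1/p}\lesssim(1+M)\jp z^{\e/2}[m]_p.
$$
Finally, $[m]_p\le[m]_2^{1-\e}[m]_1^\e\le[m]_2^{1-\e}$ by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:additive}]
By \eqref{eq:lower}, it suffices to bound both $\dim_F\G(X)$ and $s_X$ above by $w_X$. For any $\mu$ and any path,
$$
m^f_\xi=e^{-i\xi_2B^H\circ V}m^X_\xi.
$$

Fix a path of $B^H$ in $C^{H-}$ and let $0<\e<s<\dim_F\G(X)$, so that $s<1$. Choose $\mu\in\cP$ with $|\widehat{\mu_X}(\xi)|^2\lesssim\jp\xi^{-s}$. Lemmas \ref{lem:decayvar}(1) and \ref{lem:remove} give
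\begin{equation}\label{eq:removed}
W(m^f_\xi,\ell_{\xi_2})^2\lesssim\jp\xi^{\e-(1-\e)(s-\e)}\le\jp\xi^{3\e-s}.
\end{equation}
Although $\mu$ was found using the path, it is an admissible measure in the definition of $w_X$. Hence $w_X\ge s-3\e$, and so $\dim_F\G(X)\le w_X$.

Next let $0<\e<s<s_X$, and choose $\mu\in\cP$ with $\mathcal E_\mu(\xi)\lesssim\jp\xi^{-s}$. Take $M$ so large that $b=B^H$ satisfies the hypothesis of Lemma \ref{lem:remove} with probability greater than $1/2$. By Lemma \ref{lem:decayvar}(2) and Markov's inequality, there is $C$ such that, for each $\xi$, the event $[m^X_\xi]_2^2\le C\jp\xi^{\e-s}$ has probability at least $1/2$. So for each $\xi$ some path has both properties. Applying Lemma \ref{lem:remove} to that path gives \eqref{eq:removed}, with a constant independent of $\xi$. Hence $s_X\le w_X$.
\end{proof}

\section{Proof of Theorem \ref{thm:extremal}}\label{sec:extremal}

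We must show that a drift $b\circ V$ does little harm, even if $b$ is slightly rougher than $B^H$. To do so we change the measure by a random density. It is a product of Cameron--Martin factors, one for each layer, as in Kahane's multiplicative chaos \cite{K2}. Two adjustments are needed. First, each scale of $b$ is absorbed by a slightly coarser layer of $B^H$, so that the product converges uniformly. Second, no factor is used on intervals where $V_*\mu$ is very concentrated. There are few such intervals, and the part of $b$ living on them has bounded variation.

\begin{proposition}\label{prop:tilt}
Let $0<\theta<H/2$. There is $h\in(0,H)$ with the following property. For every $b\in C^h$ and every $\mu\in\cP$ without atoms, there is a random continuous function $\Pi:[0,1]\to(0,\infty)$ such that
$$
\Big\|\int\big(e^{iz(b+B^H)}\,\Pi\big)\circ V\,dm\Big\|_p\le C\big(R^{6\theta/H}[m]_2+R^{-1}\big)
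$$
for all $p\ge2$, $z\in\R$, $R\ge\jp z$ and all deterministic $m$ with $|m|\le\mu$. The constant $C$ depends only on $p$, $\theta$, $H$ and $b$.
\end{proposition}

\begin{proof}
Put $\delta=\theta^2$, and choose $h<H$ so that $\kappa=(1+\delta)h-H$ is positive.

\medskip

\noindent{\it Step 1: splitting the drift.} Let $P_jb$ be the piecewise linear interpolation of $b$ at the points of $2^{-j}\Z$. Then $|b-P_jb|\lesssim2^{-jh}$ and $|(P_jb)'|\lesssim2^{j(1-h)}$. For $n\ge1$ put
$$
j_n=\lceil(1+\delta)n\rceil,\qquad d_n=P_{j_{n+1}}b-P_{j_n}b.
$$
Thus $b=P_{j_1}b+\sum_{n\ge1}d_n$. The function $d_n$ vanishes at the endpoints of each $Q\in\D_n$, and
\begin{equation}\label{eq:dn}
|d_n|\lesssim2^{-n(H+\kappa)},\qquad|d_n'|\lesssim2^{n(1+\delta-H)}.
\end{equation}

Let $\nu=V_*\mu$. Call $Q\in\D_n$ {\it heavy} if $\nu(Q)>2^{-n\theta}$, and {\it light} otherwise. There are at most $2^{n\theta}$ heavy intervals in $\D_n$. Let $b_n$ equal $d_n$ on the light intervals of $\D_n$ and $0$ on the heavy ones. It is Lipschitz and also satisfies \eqref{eq:dn}. Put
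$$
c=b-\sum_{n\ge1}b_n=P_{j_1}b+\sum_{n\ge1}(d_n-b_n).
$$
Since $\delta<\theta$ and $0<H-2\theta<1$, for any interval $J\subset[0,1]$ we have
$$
\sum_n\int_J|(d_n-b_n)'|\lesssim\sum_n2^{n(1+\delta-H)}\,2^{n\theta}\min\{|J|,2^{-n}\}\lesssim|J|^{H-2\theta}.
$$
So $c$ is absolutely continuous and $\int_J|c'|\lesssim|J|^{H-2\theta}$. By \eqref{eq:parts}, the measure $\widetilde m=e^{izc\circ V}m$ satisfies
\begin{equation}\label{eq:mtilde}
W(\widetilde m,\ell_z)\lesssim\big(1+|z|\,\ell_z^{H-2\theta}\big)[m]_2\lesssim R^{2\theta/H}[m]_2.
\end{equation}

\medskip

\noindent{\it Step 2: the density.} For $n\ge1$ define
$$
L_n=-\frac{b_nY_n}{\sigma_n^2}-\frac{b_n^2}{2\sigma_n^2}.
$$
The formula $\E e^{\lambda Y_n(x)}=e^{\lambda^2\sigma_n^2/2}$, with $\lambda=iz-b_n(x)/\sigma_n^2$, gives
\begin{equation}\label{eq:CM}
\E\exp\big(iz(b_n(x)+Y_n(x))+L_n(x)\big)=e^{-z^2\sigma_n^2/2}.
\end{equation}
By \eqref{eq:dn},
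$$
\sum_n\sup|L_n|\lesssim1+S,\qquad\text{where }S=\sum_{n\ge1}2^{n(H-\kappa)}\sup_{[0,1]}|Y_n|.
$$
Using \eqref{eq:Yglobal} with an exponent greater than $1/\kappa$, we get $\E S<\infty$. Hence $S$ is the norm of a centered Gaussian vector in the separable Banach space $\ell^1(C[0,1])$. By Fernique's theorem \cite{Fe}, $\E e^{\lambda S^2}<\infty$ for some $\lambda>0$. Therefore
$$
A=\exp\Big(\sum_n\sup|L_n|\Big)
$$
has finite moments of all orders. We set $\Pi=\exp(\sum_nL_n)$. It is continuous and positive, and it does not depend on $z$ or $m$.

\medskip

\noindent{\it Step 3: the martingale.} For $n\ge0$ put
$$
\Phi_n=izZ_n+\sum_{k=1}^n(izb_k+L_k),\qquad G_n=e^{-va_n^2/2}e^{\Phi_n}.
$$
Then $G_n$ converges uniformly to $e^{iz(Z+b-c)}\Pi$. Up to a factor of modulus one, the integral in the proposition is therefore $\lim_n\int G_n\circ V\,d\widetilde m$. The function $G_0$ is the same as in \eqref{eq:G0}, so it contributes $O(W(\widetilde m,\ell_z))$ in $L^p$. By \eqref{eq:CM}, the differences
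$$
\Delta_n=G_n-G_{n-1}=e^{-va_n^2/2}e^{\Phi_{n-1}}\big(e^{iz(b_n+Y_n)+L_n}-e^{-z^2\sigma_n^2/2}\big)
$$
satisfy the hypotheses of Lemma \ref{lem:local}. We estimate their contributions in two ways.

Let $Q\in\D_n$. By \eqref{eq:Y} and \eqref{eq:dn}, $\|\int_Q|L_k'|\,\|_{2p}\lesssim2^{-n}2^{k(1+\delta)}$ for $1\le k\le n$. Together with \eqref{eq:Z} and \eqref{eq:dn}, this gives
$$
\Big\|\int_Q|\Phi_j'|\Big\|_{2p}\lesssim2^{n\delta}(1+a_n),\qquad j=n-1,\,n.
$$
Both $|G_n|$ and $|G_{n-1}|$ are at most $Ae^{-va_n^2/2}$. The Cauchy--Schwarz inequality thus yields $\|N_Q(\Delta_n)\|_p\lesssim2^{n\delta}(1+a_n)e^{-va_n^2/2}$. By Lemma \ref{lem:local} and \eqref{eq:Wn},
\begin{equation}\label{eq:coarse}
\Big\|\int\Delta_n\circ V\,d\widetilde m\Big\|_p\lesssim2^{n\delta}\,W(\widetilde m,\ell_z).
\end{equation}

For the second estimate, note that the variables $D_Q$ of Lemma \ref{lem:local} satisfy $|D_Q|\le\nu(Q)\sup_Q|\Delta_n|$, because $|\widetilde m|\le\mu$. On light intervals we use $|\Delta_n|\le2A$ and $\sum_{Q\text{ light}}\nu(Q)^2\le2^{-n\theta}$. On a heavy interval $b_n=L_n=0$, so $|\Delta_n|\le A|z|(|Y_n|+\sigma_n)$ and $\|D_Q\|_p\lesssim a_n\nu(Q)$. The first inequality of Lemma \ref{lem:local} gives
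\begin{equation}\label{eq:fine}
\Big\|\int\Delta_n\circ V\,d\widetilde m\Big\|_p\lesssim2^{-n\theta/2}+a_n\lesssim R\,2^{-n\theta/2}.
\end{equation}

Let $N=\lceil(4/\theta)\log_2R\rceil$. We use \eqref{eq:coarse} for $n\le N$ and \eqref{eq:fine} for $n>N$. As $2^{N\delta}\lesssim R^{4\theta}$, the total is $O(R^{4\theta}W(\widetilde m,\ell_z)+R^{-1})$. The proposition now follows from \eqref{eq:mtilde}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
Let $\Lambda$ denote the last expression in the theorem. For every path of $B^H$ in $C^{H-}$,
$$
\dim_F\G(X)\le\sup_{b\in C^{H-}}\dim_F\G(f+b\circ V)\le\Lambda\le1.
$$
It remains to prove that $\dim_F\G(X)\ge\Lambda$ almost surely. This will also show that the supremum is attained.

Let $0<s<\Lambda$ and $0<\theta<Hs/13$, and take $h$ from Proposition \ref{prop:tilt}. By the definition of $\Lambda$, there are deterministic $b\in C^h$ and $\mu\in\cP$ such that $g=f-b\circ V$ satisfies $|\widehat{\mu_g}(\xi)|^2\lesssim\jp\xi^{-s}$. By Lemma \ref{lem:decayvar}(1), $\mu$ has no atoms and $[m^g_\xi]_2\lesssim\jp\xi^{(\theta-s)/2}$.

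Let $\Pi$ be given by Proposition \ref{prop:tilt}, and put $d\rho=(\Pi\circ V)\,d\mu$. Then $\rho_X$ is a non-zero finite measure on $\G(X)$. Since $X=g+(b+B^H)\circ V$,
$$
\widehat{\rho_X}(\xi)=\int\big(e^{i\xi_2(b+B^H)}\,\Pi\big)\circ V\,dm^g_\xi.
$$
The proposition with $R=\jp\xi$ gives, for every $p\ge2$,
$$
\|\widehat{\rho_X}(\xi)\|_p\lesssim\jp\xi^{6\theta/H+(\theta-s)/2}+\jp\xi^{-1}\lesssim\jp\xi^{-(s-13\theta/H)/2}.
$$
By Lemma \ref{lem:kahane}, $\dim_F\G(X)\ge s-13\theta/H$ almost surely. Let $\theta\to0$ and $s\to\Lambda$ along sequences.
\end{proof}

\section{Examples and proofs of Corollary \ref{cor} and Theorem \ref{thm:examples}}\label{sec:examples}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Let $\mu$ be normalized Lebesgue measure on the interval in question. Then $\dim_F\mu=1$ and $(\mu\times\mu)\{|V(t)-V(u)|\le r\}\lesssim r^\gamma$. Apply Theorem \ref{thm:centered}.

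(2) The set $V([0,1]\setminus K)$ is countable. So $\dim_2V_*\mu>0$ forces $\mu(K)=1$, and the upper bound follows from Theorem \ref{thm:centered}.

For the lower bound, let $0<s<\dim_FK$ and choose a probability measure $\mu$ on $K$ with $|\widehat\mu(z)|^2\lesssim\jp z^{-s}$. For $r>0$ let $I_k=V^{-1}([kr,(k+1)r))$. Since $dV(I_k)\le r$, the hypothesis shows that every point of $K\cap I_k$ is within $Cr^\gamma$ of an endpoint of $I_k$. Thus $K\cap I_k$ splits into two sets of diameter at most $Cr^\gamma$. By Lemma \ref{lem:corr},
\begin{align*}
(\mu\times\mu)\{|V(t)-V(u)|\le r\}&\le3\sum_k\mu(I_k)^2\\
&\le6\,(\mu\times\mu)\{|t-u|\le Cr^\gamma\}\lesssim r^{\gamma s}.
\end{align*}
Theorem \ref{thm:centered} now gives $\dim_F\G(X)\ge\min\{s,\gamma s/H\}$.
\end{proof}

\begin{example}
Let $dV$ be the Bernoulli convolution associated with the golden ratio, and let $H=1/2$. By \cite[Example 6.3]{DL}, $V^{-1}$ is H\"older with exponent $0.694\ldots$, for which \eqref{eq:DL} gives $0.515\ldots$. Corollary \ref{cor} shows that the Fourier dimension is $1$.
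\end{example}

\subsection{Lipschitz variance functions}
The sets $U_n$ below are modelled on those used by Ekstr\"om, Persson and Schmeling \cite{EPS} to show that Fourier dimension is not countably stable. We write $\{x\}$ for the fractional part of $x$.

\begin{proof}[Proof of Theorem \ref{thm:examples}(1) and (2)]
For $n\ge1$ let $\delta_n=1/(4n^2)$ and
$$
U_n=\{t\in[0,1):\{2^nt\}<\delta_n\}.
$$
Given a non-increasing sequence $\e_n\in(0,1]$, define
$$
\varphi(t)=\inf\big(\{1\}\cup\{\e_n:t\in U_n\}\big),\qquad V(t)=\int_0^t\varphi(u)\,du.
$$
Then $V$ is Lipschitz. If $Q\in\D_n$ and $k>n$, the set $U_k$ occupies the proportion $\delta_k$ of $Q$. Since $\sum\delta_k<1/2$, we have $\varphi\ge\e_n$ on at least half of $Q$. Writing $r_n=\e_n2^{-n}$, we obtain
\begin{equation}\label{eq:Vlower}
|V(Q)|\ge r_n/2,\qquad Q\in\D_n.
\end{equation}
In particular, $V$ is strictly increasing.

Suppose that $\mu\in\cP$ and $\dim_F\mu>0$. Let $\phi_n$ be the $1$-periodic tent function of height $1$ with base $[0,\delta_n]$. Its mean is $\delta_n/2$. It is a translate of a positive definite function, so the moduli of its Fourier coefficients sum to $1$. Hence for large $n$,
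$$
\mu(U_n)\ge\int\phi_n(2^nt)\,d\mu(t)\ge\frac{\delta_n}2-\sup_{k\in\Z\setminus\{0\}}|\widehat\mu(2\pi2^nk)|\ge\frac{\delta_n}4.
$$
The set $U_n$ consists of $2^n$ intervals, and $V$ increases by at most $r_n$ on each. By the Cauchy--Schwarz inequality, for large $n$,
\begin{equation}\label{eq:Vupper}
(\mu\times\mu)\{|V(t)-V(u)|\le r_n\}\ge2^{-n}\mu(U_n)^2\gtrsim n^{-4}2^{-n}.
\end{equation}

For (1), choose $\e_n$ so that $r_n=2^{-n/\gamma}$. Then $V^{-1}$ is $\gamma$-H\"older by \eqref{eq:Vlower}. By \eqref{eq:Vupper}, $\dim_2V_*\mu\le\gamma$ whenever $\dim_F\mu>0$. Theorem \ref{thm:centered} and Corollary \ref{cor}(1) give the claim.

For (2), take $r_n=2^{-n^2}$. Now \eqref{eq:Vupper} gives $\dim_2V_*\mu=0$ whenever $\dim_F\mu>0$, and Theorem \ref{thm:centered} applies again.
\end{proof}

\subsection{Graphs without Rajchman measures}
We split the graph into a nearly vertical and a nearly horizontal part, as is done in \cite{FOS} for Baire typical functions.

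\begin{proof}[Proof of Theorem \ref{thm:examples}(3)]
Put $N_n=2^{n^2}$ and $\e_n=\exp(-N_n^2)$. Let $x_1,x_2,\dots$ be independent binary digits. The digit $x_k$ equals $1$ with probability $1/2$ if $k$ is a square, and with probability $\e_n$ if $n^2<k<(n+1)^2$. The law of $\sum x_k2^{-k}$ has no atoms and has support $[0,1]$. Its distribution function $V$ is therefore continuous and strictly increasing. The set
$$
F_n=\{t\in[0,1):\{N_nt\}\ge4^{-n}\}
$$
consists of $N_n$ intervals, and $dV(F_n)\le2n\e_n$.

Let $b\in C^h$ for some $h>0$, and put $g=b\circ V$. It is enough to show that $\G(g)$ carries no Rajchman measure. Suppose that $\mu_g$ is one. Then $\widehat\mu(2\pi kN_n)\to0$ for each integer $k\ne0$. So the distribution of $N_nt$ modulo $1$ under $\mu$ tends to the uniform distribution on the circle, and $\mu(F_n)\to1$.

Choose values $y_1,\dots,y_{N_n}$ of $g$, one on each interval of $F_n$. By Dirichlet's theorem on simultaneous approximation, there is an integer $q\in[1,n^{N_n}]$ such that every $qny_j$ is within $1/n$ of an integer. Put $z_n=2\pi qn$. The oscillation of $g$ on each interval of $F_n$ is $O((n\e_n)^h)$, so
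$$
\sup_{t\in F_n}|e^{iz_ng(t)}-1|\lesssim\frac1n+n^{N_n+1}(n\e_n)^h\longrightarrow0.
$$
Thus $z_n\to\infty$ and $\widehat{\mu_g}(0,z_n)\to1$, a contradiction.
\end{proof}

\subsection{Lacunary drifts}

\begin{example}\label{ex:drift}
Let $V(t)=t$ and $f(t)=\sum_{k\ge1}c_k(\cos(2^kt)-1)$, where $c_k>0$ and $\sum c_k<\infty$. We claim that if $0<s<s_X$, then
\begin{equation}\label{eq:ck}
c_k\lesssim2^{k(\e-s/2)}\qquad\text{for every }\e>0.
\end{equation}
Choose $\mu\in\cP$ with $\mathcal E_\mu(\xi)\lesssim\jp\xi^{-s}$. In particular $|\widehat\mu(\eta)|\lesssim\jp\eta^{-s/2}$. For $R=2^k$ consider
$$
\Psi(z)=\E\,\widehat{\mu_X}(R,z)=\int e^{iRt+izf(t)-z^2t^{2H}/2}\,d\mu(t),\qquad0\le z\le1.
$$
We have $|\Psi|\lesssim R^{-s/2}$, and each derivative of $\Psi$ is bounded uniformly in $R$. Taylor's formula and the equivalence of norms on polynomials of degree less than $N$ give
$$
|\Psi'(0)|\le C_N\big(r^{-1}R^{-s/2}+r^{N-1}\big),\qquad0<r\le1,\ N\ge2.
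$$
With $r=R^{-\e}$ and $N$ large, we get $|\Psi'(0)|\lesssim R^{\e-s/2}$. On the other hand,
$$
-i\Psi'(0)=\sum_j\frac{c_j}2\big(\widehat\mu(2^k+2^j)+\widehat\mu(2^k-2^j)-2\widehat\mu(2^k)\big)=\frac{c_k}2+O(R^{-s/2}).
$$
This proves \eqref{eq:ck}. We draw two conclusions.

(a) Let $H=1/2$ and $c_k=k^{-2}$. Then $s_X=0$. By Theorem \ref{thm:additive}, a continuous drift can reduce the Fourier dimension of the Brownian graph to zero.

(b) Let $H<1/2$ and $c_k=2^{-kH}$. Then $s_X\le2H<1$. But $f$ is a Weierstrass function and belongs to $C^H$, so $\dim_F\G(X)=1$ almost surely by \eqref{eq:drift}. Hence the range $H\ge1/2$ in Theorem \ref{thm:additive} cannot be enlarged.
\end{example}

\section{Remarks and open questions}\label{sec:remarks}

(1). Our formulas are variational, and evaluating them can be a separate problem. Let $dV$ be the self-similar measure with weights $p$ and $1-p$ on the two halves of $[0,1]$. Corollary \ref{cor}(1) shows that the graph of $B_{V(t)}$ has Fourier dimension $1$ when $1/4\le p\le3/4$. We do not know a closed form valid for all $p$.

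\medskip

(2). The theorems identify the critical exponent, but not the decay at that exponent. It would be interesting to know when the supremum in Theorem \ref{thm:centered} is attained, and for exactly which $V$ the graph carries a Rajchman measure.

\medskip

(3). For $H<1/2$ and a general drift, Theorem \ref{thm:extremal} is less explicit than Theorem \ref{thm:additive}. Can the dimension be described in this range by an integral test on a single measure?

\end{document}
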